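\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{numbered}[theorem]{}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\iS{\mathscr S}
\def\cS{\overline{\mathscr S}}
\def\iP{\mathscr P}
\def\iY{\mathscr Y}
\def\iF{\mathcal F}
\def\iU{\mathcal U}
\DeclareMathOperator{\Range}{Range}

\begin{document}

\title[Irreducible semigroups]{Irreducible semigroups of positive
  operators beyond compactness and commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
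\keywords{irreducible semigroup, positive operator, invariant ideal,
  L-weakly compact operator, free semigroup}
\subjclass[2020]{Primary: 47D03. Secondary: 47B65, 47A15, 47A10.}

\begin{abstract}
  Gao and Troitsky proved that a commutative ideal irreducible
  semigroup of positive operators on a Banach lattice acts by scalar
  multiples of permutations on finitely many disjoint positive
  vectors, provided that it contains a non-zero compact or a
  peripherally Riesz operator. We weaken both compactness and
  commutativity. Compactness may be replaced with a uniform
  integrability condition, with no spectral assumption. On $L_p$,
  $1\le p<\infty$, and on every order continuous rearrangement
  invariant space, one non-zero L-weakly or M-weakly compact member is
  enough. This rests on an extension of the theorems of de~Pagter and
  Drnov\v sek to such operators, which we show to be false on general
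  Banach lattices. Commutativity may be replaced with the assumption
  that any two members $S$ and $T$ satisfy some relation $SU=cTV$,
  where $U$ and $V$ are words in $S$ and $T$. The semigroup then acts
  by weighted partial permutations on a disjoint family, which may be
  infinite. In particular, this applies when the operators are
  injective and there is no free subsemigroup on two generators.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Perron and Frobenius, a non-zero irreducible matrix
with non-negative entries has positive spectral radius and, once
divided by it, cyclically permutes several positive vectors with
disjoint supports. On a Banach lattice, the corresponding hypothesis on
a family of positive operators is \term{ideal irreducibility}: no
closed ideal other than zero and the whole space is invariant under the
family. This hypothesis alone is not sufficient, since Schaefer
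\cite{Sch} found an ideal irreducible quasinilpotent operator.

The usual remedy is compactness. De~Pagter \cite{dP} showed that a
non-zero ideal irreducible compact operator is not quasinilpotent.
Drnov\v sek \cite{Dr}, building on work of Turovskii \cite{Tu}, showed
that a non-zero ideal irreducible semigroup of compact operators has a
non-quasinilpotent member. Variants in which a compact or an AM-compact
operator is only dominated are collected in
\cite[Chapters~9 and~10]{AA}. Cyclicity of the peripheral spectrum
needs no compactness, according to a recent preprint of
Dobrick~\cite{Do}, but it provides neither a positive spectral radius
nor eigenvectors.

The permutation structure was carried over to semigroups of matrices
and of compact operators on $L_p$ in \cite{Ra,RR}, and to Banach
lattices by Gao and Troitsky \cite{GT}. They call $T$
\term{peripherally Riesz} if $r_{\rm ess}(T)<r(T)$. Their main theorem
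concerns a commutative ideal irreducible semigroup $\iS$ with a
non-zero compact or a peripherally Riesz member. It produces disjoint
positive vectors $x_1,\dots,x_r$ which every non-zero $S\in\iS$
permutes up to a positive factor. Here $r$ is the least non-zero rank
in the semigroup $\cS$, the norm closure of
$\{tS: t\ge0,\ S\in\iS\}$. Commutativity enters their proof through the
fact that all the rank $r$ projections in $\cS$ share one range.
Gao~\cite{Ga} obtained related results for a compact operator which
semi-commutes with an irreducible family.

We improve the theorem of \cite{GT} in two directions; the full
statement is Theorem~\ref{main}. First, we replace compactness with
uniform integrability. For instance, if $\mu$ is finite and
$1\le p<q$, it is enough that some non-zero member of $\iS$ factors
positively through the inclusion $L_q(\mu)\to L_p(\mu)$. Uniformly
integrable operators on $L_p$ have been studied in connection with
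spectral gaps \cite{Wu,Mi,Gl}. The closest result that we know of is
due to Lotz \cite{Lo} and Mart\'\i nez \cite{Ma}, see
\cite[Section~2]{Gl}: such a positive operator is peripherally Riesz
\emph{if its spectral radius is non-zero}. In that case \cite{GT}
applies directly. We assume nothing about the spectrum, and prove that
irreducibility forces $\iS$, commutative or not, to contain a
peripherally Riesz operator. To our knowledge, this is new even for a
single operator on $L_2$.

Second, we allow non-commutative semigroups in which the rank $r$
projections have different ranges. Each of these ranges is always
spanned by $r$ disjoint positive vectors, and $\iS$ maps these tuples
to one another. A single relation for each pair of operators makes
distinct tuples disjoint. For injective operators, this gives an
alternative in the spirit of Tits \cite{Ti}; see \cite{OS} for an
algebraic alternative for semigroups of matrices.

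In Section~\ref{sec:ei} we introduce equi-integrable operators and the
subclass of tame operators. Section~\ref{sec:fr} shows that normalized
products of equi-integrable operators accumulate at a finite-rank
operator unless the products decay faster than exponentially. In
Section~\ref{sec:dP} we rule out such decay for tame operators in an
irreducible semigroup. The main theorem is proved in
Section~\ref{sec:main}. Section~\ref{sec:app} contains its
consequences, as well as examples which mark its limits.

All Banach lattices are real, and spectral notions refer to
complexifications. We follow \cite{AB,MN} for terminology.

\section{Equi-integrable operators}
\label{sec:ei}

Let $A\colon X\to Z$ and $B\colon Z\to X$ be positive operators between
Banach lattices. We call the pair $(A,B)$ \term{equi-integrable} if for
every $\eps>0$ there is an integer $N(\eps)\ge 0$ with the following
property: whenever $x_1,\dots,x_d\in X_+$ and $y_1,\dots,y_d\in Z_+$,
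the $y_i$ are pairwise disjoint, and $y_i\le Ax_i$ for all $i$, we have
\begin{equation}\label{ei}
  \norm{By_i}\le\eps\norm{x_i}
  \quad\text{for all but at most $N(\eps)$ indices $i$.}
\end{equation}
An operator $K$ on $X$ is \term{equi-integrable} if $K=BA$ for such a
pair.

We fix a free ultrafilter $\iU$ on $\mathbb N$ and write $X_\iU$ and
$A_\iU$ for ultrapowers. The first part of the next lemma is a
quantitative form of the Burkinshaw--Dodds duality for disjoint
sequences; cf.\ \cite[Section~5.3]{AB}.

\begin{lemma}\label{stable}
  If $(A,B)$ is equi-integrable then so are $(B^*,A^*)$ and
  $(A_\iU,B_\iU)$.
\end{lemma}

\begin{proof}
  Let $g_1,\dots,g_d\in Z^*_+$ be disjoint, and suppose that
  $g_i\le B^*f_i$ and $\norm{A^*g_i}>\eps\norm{f_i}$ for all $i$, where
  $f_i\in X^*_+$. Choose unit vectors $x_i\ge0$ with
  $g_i(Ax_i)>\eps\norm{f_i}$. Represent the ideal generated by
  $\sum_iAx_i$ as a space of continuous functions on a compact space.
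  The $g_i$ restrict to mutually singular regular measures. By
  regularity and Urysohn's lemma, there are pairwise disjoint
  $y_i\in[0,Ax_i]$ with $g_i(y_i)>\eps\norm{f_i}$. Since
  $g_i(y_i)\le f_i(By_i)$, we get $\norm{By_i}>\eps$ for all $i$.
  Hence $d\le N(\eps)$.

  Now take a finite family in the ultrapowers as in the definition,
  every member of which violates the inequality in~\eqref{ei}. Choose
  representatives with $x_{i,n}\ge0$ and $0\le y_{i,n}\le Ax_{i,n}$.
  Replacing $y_{i,n}$ with $(y_{i,n}-\sum_{j\ne i}y_{j,n})^+$ keeps the
  classes and makes the representatives disjoint for each $n$. For some
  $n$ we have $\norm{By_{i,n}}>\eps\norm{x_{i,n}}$ for all $i$, so the
  family has at most $N(\eps)$ members.
\end{proof}

An operator is \term{L-weakly compact} if every disjoint sequence in
the solid hull of the image of the unit ball is norm null. It is
\term{M-weakly compact} if it maps bounded disjoint sequences to norm
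null sequences. For $\mu$ finite and $p<\infty$, an operator into
$L_p(\mu)$ is L-weakly compact exactly when the image of the ball is
uniformly $p$-integrable. This holds if the range lies in $L_q(\mu)$
for some $q>p$.

\begin{lemma}\label{LM}
  If $A$ is L-weakly compact or $B$ is M-weakly compact then $(A,B)$
  is equi-integrable.
\end{lemma}

\begin{proof}
  Let $A$ be L-weakly compact and $\delta>0$. By
  \cite[Proposition~3.6.2]{MN}, there is $u\ge0$ in the order
  continuous part $Z^a$ of $Z$ with $\norm{(Ax-u)^+}\le\delta$ for all
  unit vectors $x\ge0$. By \cite[Theorem~4.18]{AB}, there is a positive
  functional $\varphi$ on $Z^a$ with $\norm{y}\le\delta+\varphi(y)$ for
  $y\in[0,u]$. Take $x_i$ and $y_i$ as in the definition; by scaling
  each pair we may assume that $\norm{x_i}=1$. Then
  $\norm{y_i}\le2\delta+\varphi(y_i\wedge u)$, while
  $\sum_i\varphi(y_i\wedge u)\le\varphi(u)$. Thus
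  $\norm{By_i}\le3\delta\norm B$ with at most $\varphi(u)/\delta$
  exceptions.

  If $B$ is M-weakly compact then $B^*$ is L-weakly compact
  \cite[Proposition~3.6.11]{MN}. Hence $(B^*,A^*)$ is equi-integrable,
  and so is $(A^{**},B^{**})$ by Lemma~\ref{stable}. Now restrict to
  $X$ and $Z$.
\end{proof}

By a \term{K\"othe space} over a $\sigma$-finite measure space
$(\Omega,\mu)$ we mean a Banach lattice $Z$ which is an ideal of
$L_0(\mu)$ and such that, whenever $\mu(C)<\infty$, the indicator
$\chi_C$ belongs to $Z$ and defines, by integration, an element of
$Z^*$. If $Z$ is order continuous then every element of $Z^*$ is given
by a function. We call an operator $K$ on an arbitrary Banach lattice
$X$ \term{tame} if $K=BA$, where $(A,B)$ is equi-integrable, the middle
space $Z$ is an order continuous K\"othe space, and at least one of the
following holds:
\begin{itemize}
\item[(T1)] there is $\kappa$ such that
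  $\norm{\chi_C}_Z\norm{\chi_C}_{Z^*}\le\kappa\mu(C)$ whenever
  $\mu(C)<\infty$;
\item[(T2)] $N(\eps)=O(\eps^{-q})$ as $\eps\to0$, for some $q$.
\end{itemize}
Condition (T1) holds with $\kappa=1$ in $L_p(\mu)$ and in rearrangement
invariant spaces, which we understand to be over resonant measure
spaces \cite[Theorem~II.5.2]{BS}. Taking $A$ or $B$ to be the identity
in Lemma~\ref{LM}, we get the following.

\begin{corollary}\label{ri-tame}
  On $L_p(\mu)$, $1\le p<\infty$, and on any order continuous
  rearrangement invariant space, all positive L-weakly compact and all
  positive M-weakly compact operators are tame.
\end{corollary}

\begin{example}
  Tame operators can be very far from compact ones. Let
  $\Omega=\{-1,1\}^{\mathbb N}$ with its Haar measure, let $0<\rho<1$,
  and let $T_\rho$ be the convolution with the product probability
  whose coordinates have mean $\rho$. It maps $L_2$ into $L_q$ for
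  $q=1+\rho^{-2}$ by \cite{Bo}, so it is tame on $L_2$. Write
  $\langle T_\rho f,g\rangle=\int f(s)g(t)\,d\nu(s,t)$; then
  $\frac1n\sum_{k\le n}s_kt_k\to\rho$ $\nu$-almost everywhere. An
  operator $0\le G\le T_\rho$ is represented by a measure dominated by
  $\nu$, so the coordinate functions $e_k$ satisfy
  $\frac1n\sum_{k\le n}\langle Ge_k,e_k\rangle\to
  \rho\langle G\one,\one\rangle$. If $G$ maps order intervals to
  relatively compact sets (i.e., is AM-compact) then $Ge_k\to0$, whence
  $G=0$. As $T_\rho^n=T_{\rho^n}$, no power of $T_\rho$ dominates a
  non-zero positive AM-compact operator.
\end{example}

\section{Semigroups generated by equi-integrable operators}
\label{sec:fr}

\textbf{In this section, $K=BA$ is an equi-integrable operator on $X$,
  and $\iF$ is a finite set of operators of the form $UKV$ with $U$ and
  $V$ positive operators on $X$.} Irreducibility is not assumed. We
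begin with a way to extract disjoint vectors from linearly independent
ones.

\begin{lemma}\label{caps}
  The span of $d$ linearly independent positive vectors in a Banach
  lattice contains $d$ vectors whose positive parts are non-zero and
  pairwise disjoint.
\end{lemma}

\begin{proof}
  Let the vectors be $e_1,\dots,e_d$, and represent the ideal generated
  by $e=\sum_ie_i$ as $C(\Delta)$, with $e$ the constant one function.
  Put $\Phi=(e_1,\dots,e_d)\colon\Delta\to\mathbb R^d$. The convex hull
  $D$ of $\Phi(\Delta)$ is compact, spans $\mathbb R^d$, and lies in
  the hyperplane $\sum_it_i=1$. By Straszewicz's theorem, $D$ is the
  closed convex hull of its exposed points, so it has $d$ distinct
  exposed points $q_1,\dots,q_d$. They belong to $\Phi(\Delta)$. Since
  the hyperplane misses the origin, there are linear forms $\ell_i$
  with $\ell_i(q_i)=0$ and $\ell_i<0$ on $D\setminus\{q_i\}$. As
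  $\delta\downarrow0$, the compact sets $D\cap\{\ell_i\ge-\delta\}$
  decrease to $\{q_i\}$, so they are pairwise disjoint for some
  $\delta>0$. The vectors $\ell_i\circ\Phi+\delta e$ are as required.
\end{proof}

Given a sequence $(S_n)_{n\ge1}$ in $\iF$, a \term{backward orbit} is a
sequence $(x_n)_{n\ge0}$ in $X$ with $x_{n-1}=S_nx_n$ for all $n\ge1$.

\begin{proposition}\label{orbits}
  For every sequence $(S_n)$ in $\iF$, the bounded positive backward
  orbits span a finite-dimensional space.
\end{proposition}

\begin{proof}
  Write $S_n=U_nKV_n$, using one factorization for each member of
  $\iF$. Put $W_n=V_nU_{n+1}$ and fix $M>0$ with $\norm{W_n}\le M$ for
  all $n$. With a backward orbit $(x_n)$ we associate the sequence
  $z_n=AV_nx_n$, $n\ge1$. This correspondence is linear and positive,
  and it is injective because $x_{n-1}=U_nBz_n$. Moreover,
  $z_n=AW_nBz_{n+1}$.

  Suppose that there are $d$ linearly independent bounded positive
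  backward orbits. Apply Lemma~\ref{caps} to the associated sequences
  in $\ell_\infty(Z)$, and let $y^1,\dots,y^d$ be the resulting
  positive parts. They are non-zero, the vectors $y^1_n,\dots,y^d_n$
  are disjoint for each $n$, and
  \begin{equation}\label{sub}
    0\le y^i_n\le AW_nBy^i_{n+1}.
  \end{equation}
  Put $b^i_n=\norm{By^i_n}$. If $y^i_n\ne0$ then \eqref{sub} gives
  $By^i_{n+1}\ne0$ and, in particular, $y^i_{n+1}\ne0$. Hence the
  bounded sequence $p_n=\prod_ib^i_n$ is eventually positive.

  Let $L=\max\{1,M\norm K\}$ and $N=N(\frac1{2M})$. By \eqref{sub},
  $b^i_n\le Lb^i_{n+1}$ for all $i$. By \eqref{ei} and \eqref{sub},
  for each $n$ we have $b^i_n\le\frac12b^i_{n+1}$ for all but at most
  $N$ indices $i$. Therefore $p_n\le(2L)^N2^{-d}p_{n+1}$. Since $(p_n)$
  cannot grow exponentially, $2^d\le(2L)^N$.
\end{proof}

The next proof combines Proposition~\ref{orbits} with two known
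devices: Turovskii's products of record norm \cite{Tu}, and Groh's use
of shifted sequences in an ultrapower, see \cite[Section~3]{Gl}.

\begin{theorem}\label{finrank}
  If the sum of the members of $\iF$ is not quasinilpotent then some
  non-zero finite-rank operator is a norm limit of positive multiples
  of products of members of $\iF$.
\end{theorem}

\begin{proof}
  Let $a_n$ be the largest norm of a product of $n$ members of $\iF$,
  with $a_0=1$. The $n$-th power of the sum has norm at most
  $\abs{\iF}^na_n$. So, after multiplying $\iF$ by a constant, we may
  assume that $a_n\to\infty$. Choose $n_j\uparrow\infty$ with
  $a_{n_j}=\max_{n\le n_j}a_n$. For each $j$, take a product of $n_j$
  factors having norm $a_{n_j}$, and divide it by $a_{n_j}$ to obtain
  an operator $R_j$ of norm one. By a diagonal argument, we may assume
  that there are sequences $(S_n)$ and $(S'_n)$ in $\iF$ such that the
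  $j$-th product begins with $S_1\cdots S_j$ and ends with
  $S'_j\cdots S'_1$. For $0\le n\le j$, let $R_{j,n}$ be obtained from
  $R_j$ by deleting the $n$ leftmost factors. Then $R_{j,n}\ge0$,
  $\norm{R_{j,n}}\le1$, and $R_{j,n-1}=S_nR_{j,n}$ for $1\le n\le j$.

  Let $H\subseteq X_\iU$ be the span of the initial terms of the
  bounded positive backward orbits of $\bigl((S_n)_\iU\bigr)$. By
  Lemma~\ref{stable} and Proposition~\ref{orbits}, $\dim H<\infty$. If
  $j_k\uparrow\infty$ and $(u_k)$ is bounded in $X_+$ then the classes
  of the sequences $(R_{j_k,n}u_k)_k$, $n\ge0$, each defined for large
  $k$, form such an orbit. By linearity, the class of $(R_{j_k}u_k)_k$
  lies in $H$ for every bounded sequence $(u_k)$ in $X$.

  It follows that $(R_ju_j)$ is relatively compact whenever $(u_j)$ is
  bounded. Otherwise, it would have a $\delta$-separated subsequence
  $(v_k)$ for some $\delta>0$, and the classes of $(v_{k+l})_k$,
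  $l\in\mathbb N$, would form an infinite bounded $\delta$-separated
  subset of $H$. Since $K^*$ is also equi-integrable, the same argument
  with the adjoints of the $S'_n$ shows that $(R_j^*f)$ is relatively
  compact for every $f\in X^*$.

  Thus $Rx=\lim_\iU R_jx$ exists in norm for every $x$, and
  $\lim_\iU R_j^*f=R^*f$ in norm for every $f$. Under the embedding of
  $X$ into $X_\iU$, the range of $R$ lies in $H$, so $R$ has finite
  rank. Choose unit vectors $u_j$ such that $w_j=(R_j-R)u_j$ satisfies
  $\norm{w_j}\ge\frac12\norm{R_j-R}$. The sequence $(w_j)$ is
  relatively compact, so it has a norm limit along $\iU$. This limit is
  zero because $\abs{f(w_j)}\le\norm{R_j^*f-R^*f}$ for all $f\in X^*$.
  Hence $\lim_\iU\norm{R_j-R}=0$ and $\norm R=1$.
\end{proof}

\section{Ideal irreducible semigroups and tame operators}
\label{sec:dP}

\textbf{In this section and the next, $\iS\ne\{0\}$ is an ideal
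  irreducible semigroup of positive operators on a Banach lattice $X$.}
By \cite[Proposition~4.1]{GT}, for all $x>0$ in $X$ and $x^*>0$ in
$X^*$ there is $S\in\iS$ with $x^*(Sx)>0$. Consequently,
$U\iS V\ne\{0\}$ for all non-zero positive operators $U$ and $V$.

\begin{numbered}\label{local}
  \emph{Passing to a probability space.} Let $K=BA$ be a non-zero tame
  operator on $X$, with middle space $Z$. Choose $x\ge0$ and $x^*\ge0$
  with $x^*(Kx)>0$. There is a set $\Omega_0$ of finite positive
  measure on which both functions $Ax$ and $B^*x^*$ are strictly
  positive. Rescaling $\mu$ does not affect (T1), so we assume that
  $\mu(\Omega_0)=1$. Put $\one=\chi_{\Omega_0}$ and let $Z_0$ be the
  band of functions in $Z$ supported in $\Omega_0$. For an operator $S$
  on $X$, define $\widetilde S$ on $Z_0$ by
  $\widetilde Sf=\chi_{\Omega_0}ASBf$. If $0<f\in Z_0$ and
  $C\subseteq\Omega_0$ is not null then $Bf>0$ and $A^*\chi_C>0$ by the
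  choice of $\Omega_0$. Hence
  \begin{equation}\label{trans}
    \int_C\widetilde Sf\,d\mu>0\quad\text{for some }S\in\iS.
  \end{equation}
\end{numbered}

We show that quasinilpotence splits $\Omega_0$ into many almost
invariant pieces. Each piece is evenly spread over $\Omega_0$, as
happens with asymptotically invariant sets in ergodic theory \cite{JS}.

\begin{lemma}\label{split}
  Suppose that $r(UK)=0$ for every finite sum $U$ of members of $\iS$.
  Then for every $d\in\mathbb N$ there is a net of partitions
  $(C^1_\alpha,\dots,C^d_\alpha)$ of $\Omega_0$ into sets of measure
  $1/d$ such that, for all $i\le d$, $f\in Z_0$, and $S\in\iS$,
  \[
    \int_{C^i_\alpha}f\,d\mu\to\frac1d\int f\,d\mu
    \quad\text{and}\quad
    \norm{\chi_{C^i_\alpha}\widetilde Sf-
      \widetilde S(\chi_{C^i_\alpha}f)}_Z\to0.
  \]
\end{lemma}

\begin{proof}
  For each such sum $U$ we have $r(\widetilde U)\le r(AUB)=r(UK)=0$. If
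  $C\subseteq\Omega_0$ were an atom, \eqref{trans} would give
  $\widetilde S\chi_C\ge t\chi_C$ for some $S\in\iS$ and $t>0$, which
  is impossible. So $\Omega_0$ is non-atomic.

  The indices are the pairs $\alpha=(\mathcal E,\lambda)$, where
  $\mathcal E$ is a non-empty finite subset of $\iS$ and $\lambda>0$,
  directed by increasing $\mathcal E$ and decreasing $\lambda$. Given
  $\alpha$, let $U$ be the sum of $\mathcal E$ and put
  $h=\sum_{n\ge0}\lambda^{-n}\widetilde U^n\one$. Then $h\ge\one$ and
  $\widetilde Uh\le\lambda h$. By non-atomicity, there are sets
  $\varnothing=E^0_\alpha\subseteq\dots\subseteq E^d_\alpha=\Omega_0$
  with $\mu(E^i_\alpha)=i/d$ such that, for $0<i<d$,
  \[
    \{h>t_i\}\subseteq E^i_\alpha\subseteq\{h\ge t_i\}
    \quad\text{for some }t_i\ge1.
  \]
  Passing to a subnet, we may assume that each net
  $(\chi_{E^i_\alpha})$ converges weak* in $L_\infty(\Omega_0)$.

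  Fix $0<i<d$, write $E_\alpha=E^i_\alpha$, and let $g$ be the
  corresponding limit. Let $S\in\mathcal E$ and $0\le f\le\one$. We
  have $\widetilde S(\chi_{E_\alpha}f)\le\widetilde Uh/t_i
  \le\lambda h/t_i$, and the last function is at most $\lambda$ off
  $E_\alpha$. Hence
  \begin{equation}\label{almost}
    D_\alpha:=\chi_{E_\alpha}\widetilde Sf-
    \widetilde S(\chi_{E_\alpha}f)\ge-\lambda\one.
  \end{equation}
  As $Z^*$ consists of functions, $\chi_{E_\alpha}v\to gv$ weakly for
  every $v\in Z_0$. So \eqref{almost} yields
  $\widetilde S(gf)\le g\widetilde Sf$ for all $S\in\iS$. Taking
  $f=\chi_C$ with $C=\{g\ge s\}$, we get
  $s\widetilde S\chi_C\le g\widetilde S\chi_C$, so $\widetilde S\chi_C$
  vanishes off $C$. By \eqref{trans}, for every $s$ either $C$ or
  $\Omega_0\setminus C$ is null. Thus $g$ is constant, and its value is
  $\int g\,d\mu=i/d$.

  It follows that $D_\alpha\to0$ weakly. By \eqref{almost}, we
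  eventually have
  $\int\abs{D_\alpha}\,d\mu\le\int D_\alpha\,d\mu+2\lambda$, so
  $D_\alpha\to0$ in $L_1$. Since $\abs{D_\alpha}\le\widetilde S\one$
  and $Z$ is order continuous, $\norm{D_\alpha}_Z\to0$. This extends to
  all $f\in Z_0$, because bounded functions are dense and the
  commutators are uniformly bounded. Now put
  $C^i_\alpha=E^i_\alpha\setminus E^{i-1}_\alpha$.
\end{proof}

\begin{theorem}\label{dePagter}
  If $K$ is a non-zero tame operator on $X$ then $r(UK)>0$ for some
  finite sum $U$ of members of $\iS$.
\end{theorem}

\begin{proof}
  Suppose not, and fix $m\in\mathbb N$. Using \eqref{trans} repeatedly,
  choose $S_1,\dots,S_{m+1}\in\iS$ with
  $c:=\int\widetilde S_{m+1}\cdots\widetilde S_1\one\,d\mu>0$. Put
  $M=\max_k\norm{S_k}$. Let $\eps>0$ and apply Lemma~\ref{split} with
  $d=mN(\eps)+1$. Suppressing $\alpha$, define
  \[
    y^i_0=\chi_{C^i},\qquad
    y^i_k=\chi_{C^i}\widetilde S_ky^i_{k-1}\quad(1\le k\le m+1).
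  \]
  By the lemma and induction on $k$, we have
  $y^i_k-\chi_{C^i}\widetilde S_k\cdots\widetilde S_1\one\to0$ in $Z$.
  Hence $\int y^i_{m+1}\,d\mu\to c/d$, and we fix $\alpha$ for which
  all these $d$ integrals are at least $c/(2d)$.

  For each $k\ge1$, the vectors $y^1_k,\dots,y^d_k$ are disjoint and
  $y^i_k\le A(S_kBy^i_{k-1})$. By \eqref{ei},
  $\norm{By^i_k}\le\eps M\norm{By^i_{k-1}}$ with at most $N(\eps)$
  exceptional indices $i$. As $d>mN(\eps)$, some $i$ is exceptional for
  none of $k=1,\dots,m$. For this $i$ and $C=C^i$,
  \[
    \frac c{2d}\le\int_CAS_{m+1}By^i_m\,d\mu
    \le\norm{\chi_C}_{Z^*}\norm AM(\eps M)^m\norm B\norm{\chi_C}_Z.
  \]
  That is, with a constant $L_m$ independent of $\eps$,
  \[
    \mu(C)=\frac1{mN(\eps)+1}
    \le L_m\eps^m\norm{\chi_C}_Z\norm{\chi_C}_{Z^*}.
  \]
  Under (T1), this gives $1\le\kappa L_m\eps^m$, which is false for
  small $\eps$. Under (T2), take $m>q$ and bound the product of the two
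  norms by $\norm\one_Z\norm\one_{Z^*}$; letting $\eps\to0$, we again
  get a contradiction.
\end{proof}

\begin{corollary}\label{minrank}
  Suppose that $\iS$ contains a non-zero operator $K$ such that
  \begin{itemize}
  \item[(a)] $K$ is compact or peripherally Riesz, or
  \item[(b)] $K$ is tame, or
  \item[(c)] $K$ is equi-integrable and $r(K)>0$.
  \end{itemize}
  Then $\cS$ contains a non-zero operator of finite rank.
\end{corollary}

\begin{proof}
  Case (a) is \cite[Theorem~4.4 and Corollary~4.6]{GT}. In case (b),
  take $U=S_1+\dots+S_n$ from Theorem~\ref{dePagter} and apply
  Theorem~\ref{finrank} to $\{S_1K,\dots,S_nK\}$. In case (c), apply it
  to $\{K\}$.
\end{proof}

\section{The ranges of the rank $r$ operators}
\label{sec:main}

\textbf{Until Theorem~\ref{main}, we assume in addition that the least
  non-zero rank $r$ in $\cS$ is finite.} Let $\iP$ be the set of rank
$r$ projections in $\cS$, and let $\iY$ be the set of ranges of the
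rank $r$ operators in $\cS$.

\begin{numbered}\label{facts}
  We need the following facts from \cite[4.8--4.12]{GT}.
  \begin{enumerate}
  \item\label{f1} For every $R\in\cS$ of rank $r$ there are
    $P,Q\in\iP$ with $PR=RQ=R$. In particular, $\iY$ consists of the
    ranges of the members of $\iP$.
  \item\label{f2} For every $x>0$ there is $P\in\iP$ with $Px\ne0$.
  \item\label{f3} Every $P\in\iP$ can be written as
    $\sum_{i=1}^rx_i^*\otimes x_i$, with $x_i\ge0$, $x_i^*\ge0$, and
    $x_i^*(x_j)=\delta_{ij}$, in such a way that every non-zero member
    of $P\cS P$ permutes $x_1,\dots,x_r$ up to a common positive
    factor.
  \end{enumerate}
  We also use the standard fact that the spectral radius is continuous
  at every finite-rank operator. As $r_{\rm ess}(S)\le\norm{S-P}$ for
  $P\in\iP$, it follows that all operators $S$ close enough to $P$ are
  peripherally Riesz.
\end{numbered}

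\begin{proposition}\label{tuples}
  The spaces $Y\in\iY$ have bases $x^Y_1,\dots,x^Y_r$ of disjoint
  positive vectors with the following property. If $S\in\cS$ and
  $SY\ne\{0\}$ then $SY\in\iY$, and there are $c>0$ and a permutation
  $\pi$ such that $Sx^Y_i=c\,x^{SY}_{\pi(i)}$ for all $i$.
\end{proposition}

\begin{proof}
  Fix $P=\sum_ix_i^*\otimes x_i$ as in \ref{facts}\eqref{f3}. For each
  $Y\in\iY$, choose $Q\in\iP$ with range $Y$ and a non-zero
  $R_Y\in Q\iS P$. It has rank $r$, so the positive vectors
  $x^Y_i=R_Yx_i$ form a basis of $Y$. Suppose that
  $z=x^Y_i\wedge x^Y_j>0$ for some $i\ne j$. Choose $T\in\iS$ with
  $x_1^*(Tz)>0$. Then the first row of the matrix of $PTR_Y$ on
  $\Range P$ has two non-zero entries, contrary to
  \ref{facts}\eqref{f3}. So the basis is disjoint.

  If $Y'=SY$ is non-zero then $SR_Y$ has rank $r$, so $Y'\in\iY$.
  Choose $L\in P\iS$ with $LR_{Y'}\ne0$. By minimality of $r$, $L$ is
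  injective on $Y'$. Thus $LSR_Y$ and $LR_{Y'}$ are non-zero members of
  $P\cS P$. Hence $LSx^Y_i=ax_{\sigma(i)}$ and
  $Lx^{Y'}_i=bx_{\tau(i)}$ for some $a,b>0$ and permutations
  $\sigma,\tau$. Injectivity of $L$ on $Y'$ gives the claim with
  $c=a/b$ and $\pi=\tau^{-1}\sigma$.
\end{proof}

We call operators $S$ and $T$ \term{related} if $SU=cTV$ for some $c>0$
and some products $U$ and $V$ of $S$ and $T$; empty products are
allowed. Commuting operators are related, as are operators with
$S^mT^n=T^nS^m$ for some $m,n\ge1$, or with $STS=TST$. The property is
preserved when $S$ and $T$ are multiplied by positive scalars. The next
lemma is a version of the ping-pong argument, cf.~\cite{Ti}.

\begin{lemma}\label{pingpong}
  Let $P$ and $Q$ be distinct finite-rank projections with the same
  kernel. There is $\eta>0$ such that $S$ and $T$ are not related
  whenever $\norm{S-P}\le\eta$ and $\norm{T-Q}\le\eta$.
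\end{lemma}

\begin{proof}
  We have $PQ=P$ and $QP=Q\ne P$, so there is a unit vector $y$ in
  $Y=\Range P$ with $\delta:=\norm{Qy-y}>0$. Put
  $M=\max\{\norm P,\norm Q\}$, and choose $\eta>0$ with
  $8M^2\eta\le1$ and $6M(1+M)\eta<\delta$. Let
  $\Gamma=\{x:\norm x\le2M\norm{Px}\}$. For $x\in\Gamma$ and
  $R\in\{S,T\}$, the identities $PQx=Px$ and $Qx=QPx$ give
  \begin{equation}\label{cone}
    \norm{PRx-Px}\le\tfrac14\norm{Px}
    \quad\text{and}\quad
    \norm{Rx}\le\tfrac54M\norm{Px}.
  \end{equation}
  Therefore $S$ and $T$ map $\Gamma\setminus\{0\}$ into itself.

  Suppose that $SU=cTV$ as in the definition. Since $Y\subseteq\Gamma$,
  the operator $PV$ is injective on $Y$, so $PVz=y$ for some $z\in Y$.
  The vectors $x=Vz$ and $x'=c^{-1}Uz$ lie in $\Gamma$, and $Tx=Sx'$.
  By \eqref{cone}, $\frac34\norm{Px'}\le\norm{PTx}\le\frac54$. Thus
  $\norm{x'}\le4M$, while $\norm x\le2M$. As $Qx=Qy$, we get
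  \[
    \norm{Qy-Px'}\le\norm{Qx-Tx}+\norm{Sx'-Px'}\le6M\eta.
  \]
  But $(I-P)(Qy-Px')=Qy-y$, so $\delta\le6M(1+M)\eta$, a contradiction.
\end{proof}

\begin{lemma}\label{orth}
  Suppose that any two peripherally Riesz members of $\iS$ are related.
  If $P\in\iP$, $Y\in\iY$, and $PY\ne\{0\}$ then $Y=\Range P$.
\end{lemma}

\begin{proof}
  By minimality of $r$, $P$ is injective on $Y$, so
  $X=Y\oplus\ker P$. Take $Q\in\iP$ with range $Y$ and a non-zero
  $R\in Q\iS P$. Then $\ker R=\ker P$, so $RQ$ is a non-zero member of
  $Q\cS Q$. By \ref{facts}\eqref{f3}, a positive multiple $P'$ of some
  power of $R$ is the identity on $Y$. Thus $P'\in\iP$ is the
  projection onto $Y$ along $\ker P$. If $P'\ne P$, approximate $P$ and
  $P'$ by positive multiples of members of $\iS$. Sufficiently good
  approximations are peripherally Riesz by \ref{facts}, and are not
  related by Lemma~\ref{pingpong}. Hence $P'=P$.
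\end{proof}

\begin{theorem}\label{main}
  Let $\iS$ be an ideal irreducible semigroup of positive operators on
  a Banach lattice $X$. Suppose that $\iS$ contains a non-zero operator
  which is compact, or peripherally Riesz, or tame, or both
  equi-integrable and non-quasinilpotent.
  \begin{enumerate}
  \item\label{m1} The least non-zero rank $r$ in $\cS$ is finite, and
    $\iS$ contains a peripherally Riesz operator. Each $Y\in\iY$ is
    spanned by a tuple $x^Y_1,\dots,x^Y_r$ of disjoint positive
    vectors, and every $S\in\iS$ maps each of these tuples either to
    zero or to a positive multiple of a permutation of one of them.
  \item\label{m2} Suppose that any two peripherally Riesz members of
    $\iS$ are related. Then all the vectors $x^Y_i$, $Y\in\iY$,
    $i\le r$, are pairwise disjoint, and $SY=SY'\ne\{0\}$ implies
    $Y=Y'$ for $S\in\iS$ and $Y,Y'\in\iY$. Thus $\iS$ acts on this
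    disjoint family by weighted partial permutations. The ideal
    generated by the family is dense in $X$.
  \item\label{m3} Suppose, in addition, that $r(ST)\le C\,r(S)r(T)$ for
    some constant $C$ and all $S,T\in\iS$. Then there is only one tuple
    $x_1,\dots,x_r$, and every non-zero $S\in\iS$ acts on it as a
    positive multiple of a permutation.
  \end{enumerate}
  The assumptions in \eqref{m2} and \eqref{m3} hold if $\iS$ is
  commutative.
\end{theorem}

\begin{proof}
  \eqref{m1} Combine Corollary~\ref{minrank}, \ref{facts}, and
  Proposition~\ref{tuples}.

  \eqref{m2} Suppose that $z=x^Y_i\wedge x^{Y'}_j>0$. By
  \ref{facts}\eqref{f2}, $Pz>0$ for some $P\in\iP$. Then $P$ vanishes
  on neither $Y$ nor $Y'$, so $Y=Y'$ by Lemma~\ref{orth}, and $i=j$ by
  \eqref{m1}. Next, let $SY=SY'\ne\{0\}$, and let $Q\in\iP$ have this
  range. By \ref{facts}\eqref{f1}, $QS=QSP$ for some $P\in\iP$. Again,
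  $P$ vanishes on neither $Y$ nor $Y'$, so $Y=Y'$. The ideal generated
  by the family is non-zero and invariant, hence dense.

  \eqref{m3} Suppose that $P,Q\in\iP$ have different ranges. By
  Lemma~\ref{orth}, $PQ=QP=0$. Choose non-zero $R\in Q\iS P$ and
  $R'\in P\iS Q$; then $R^2=(R')^2=0$. As $\Range R=\Range Q$, the
  product $R'R$ is a non-zero member of $P\cS P$, so $r(R'R)>0$. On the
  other hand, the assumed inequality is homogeneous, so it passes by
  continuity to finite-rank members of $\cS$. It gives $r(R'R)=0$, a
  contradiction. Hence there is only one tuple. It generates a dense
  ideal, so no non-zero positive operator annihilates it.
\end{proof}

\section{Applications and examples}
\label{sec:app}

\subsection*{Uniformly integrable operators}
The following corollary extends the theorems of Drnov\v sek, of
de~Pagter, and of Gao and Troitsky, in this order. On the spaces
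concerned, every compact operator is L-weakly compact.

\begin{corollary}\label{Lp}
  Let $X$ be $L_p(\mu)$, with $\mu$ $\sigma$-finite and
  $1\le p<\infty$, or an order continuous rearrangement invariant
  space. Let $K$ be a non-zero positive operator on $X$ which is
  L-weakly or M-weakly compact.
  \begin{enumerate}
  \item Every ideal irreducible semigroup of positive operators
    containing $K$ has a non-quasinilpotent member.
  \item If $K$ is ideal irreducible then $r(K)>r_{\rm ess}(K)\ge0$.
  \item If $K$ belongs to a commutative ideal irreducible semigroup
    $\iS$ of positive operators then there are disjoint non-zero
    positive vectors $x_1,\dots,x_r$ which every non-zero $S\in\iS$
    permutes up to a positive factor. Their sum is a quasi-interior
    common eigenvector of $\iS$, and $r(K)>0$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Apply Corollary~\ref{ri-tame} and Theorem~\ref{main}. For the second
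  statement, use the semigroup generated by $K$, and note that $K$ is
  peripherally Riesz as soon as one of its powers is.
\end{proof}

In contrast with the compact case, the geometry of the space matters
here. The next example renorms a weighted rotation of the kind used by
Schaefer \cite{Sch}. It shows that all three parts of
Corollary~\ref{Lp} fail on some order continuous K\"othe space. In
particular, one cannot replace ``tame'' with ``equi-integrable'' in
Theorem~\ref{main}.

\begin{example}
  Let $\mu$ be the Haar probability on the $2$-adic integers, let $v$
  be the $2$-adic valuation, and put
  $(Tf)(t)=\exp(-2^{v(t)})f(t+1)$. For $j<k$, exactly $2^{k-j-1}$ of
  any $2^k$ consecutive points have valuation $j$. So the
  submultiplicative sequence $\gamma_n=\norm{T^n\one}_\infty$ satisfies
  $\gamma_{2^k}\le\exp(-k2^{k-1})$, whence $\gamma_n^{1/n}\to0$. Put
  $\delta_n=\sup_{m\ge n}\gamma_m^{1/(2m)}$ and $c_n=\delta_n^{-n}$ for
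  $n\ge1$, and let $c_0=1$. Then $\delta_n\downarrow0$,
  $c_n\le\delta_{n+1}c_{n+1}$, and $c_n\gamma_n\le\delta_n^n$. Let $X$
  be the space of measurable functions with
  \[
    \norm f:=\sum_{n=0}^\infty c_n\norm{T^nf}_{L_{n+1}}<\infty.
  \]
  Since $\abs{Tf}=T\abs f$, the monotone and dominated convergence
  theorems show that $X$ is an order continuous K\"othe space with
  $L_\infty\subseteq X\subseteq L_1$.

  We have $\norm{T^k}\le\delta_1\cdots\delta_k$, so $T$ is
  quasinilpotent on $X$. Closed ideals of $X$ correspond to measurable
  sets, and $t\mapsto t+1$ is ergodic, so $T$ is ideal irreducible. For
  every measurable set $C$, H\"older's inequality gives
  \[
    \norm{\chi_CTf}
    =\sum_{n=0}^\infty c_n\norm{\chi_{C-n}T^{n+1}f}_{L_{n+1}}
    \le\norm f\,\sup_{n\ge0}\delta_{n+1}\mu(C)^{\frac1{(n+1)(n+2)}}.
  \]
  The supremum tends to zero with $\mu(C)$, so $T$ is L-weakly compact.
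  As $T$ preserves disjointness, it is also M-weakly compact. Being
  injective and quasinilpotent, it has no non-zero finite-dimensional
  invariant subspace.
\end{example}

\subsection*{Semigroups without free subsemigroups}

\begin{corollary}\label{Tits}
  Let $\iS$ be as in Theorem~\ref{main}, and suppose that its members
  are injective. Then either $\iS$ contains a free semigroup on two
  generators, or there is a disjoint family $(x_i)_{i\in I}$ of
  non-zero positive vectors, generating a dense ideal, such that every
  $S\in\iS$ satisfies $Sx_i=w_ix_{\sigma(i)}$ for some weights $w_i>0$
  and some injection $\sigma\colon I\to I$.
\end{corollary}

\begin{proof}
  Suppose that there is no such free semigroup, and let $S,T\in\iS$.
  Two distinct words in $S$ and $T$ then define the same operator.
  After appending a suitable letter to both, we may assume that neither
  is a prefix of the other. By injectivity, we can cancel their longest
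  common prefix, so $S$ and $T$ are related. Apply
  Theorem~\ref{main}\eqref{m2}; by injectivity, no tuple is
  annihilated.
\end{proof}

\begin{example}
  Infinite families do occur. On $\ell_2(\mathbb Z)$, let $\iS$ consist
  of the operators $e_n\mapsto\exp(q(n))\,e_{n+k}$, where
  $k\in\mathbb Z$ and $q$ is a real quadratic polynomial with negative
  leading coefficient. This is an ideal irreducible semigroup of
  injective compact operators. Allowing all $q$ of degree at most two,
  we embed it into a nilpotent group. Finitely generated nilpotent
  groups have polynomial growth, so $\iS$ has no free subsemigroup on
  two generators. Here $r=1$, and the family in Corollary~\ref{Tits} is
  $(e_n)_{n\in\mathbb Z}$. The members with $k\ne0$ are injective and
  quasinilpotent, so no finite family can work. In particular, the
  common range hypothesis of \cite[Section~5]{GT} fails for $\iS$.
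\end{example}

\begin{example}
  In the relation $SU=cTV$, one cannot allow $U$ and $V$ to be
  arbitrary members of $\iS$. Let $W$ be a compact forward shift with
  positive weights on $\ell_2(\mathbb N)$. Let $\iS$ consist of the
  operators $W^k+F$, where $k\ge1$ and $F\ge0$ has finitely many
  non-zero entries. This is an ideal irreducible semigroup of non-zero
  compact operators. Since $(W^k+F)W^n=W^{k+n}$ for large $n$, any
  $S,T\in\iS$ satisfy $SU=TV$ for some $U,V\in\iS$. However, the orbit
  of any $x>0$ contains $Wx$ and $Wx+e_1$, which are neither
  proportional nor disjoint. So the conclusion of
  Theorem~\ref{main}\eqref{m2} fails.
\end{example}

\end{document}
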